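\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The exact range of contact numbers and densities in stable packs of monodisperse frictional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which pairs of density $\rho$ and coordination number $Z$ are compatible with mechanical stability in periodic packs of equal, cohesionless spheres. For every friction coefficient $\mu>0$, the closure of the set of such pairs is the whole rectangle $0\le\rho\le\pi/\sqrt{18}$, $4\le Z\le12$. Under hydrostatic pressure it contains at least the part with $\rho\le\pi/6$. Stability therefore sets no positive lower bound on the density, however small the friction. At the local level, we show that the correlation between Vorono\"{\i} density and number of contacts can approach any value between $-1$ and $1$ while $\rho$ and $Z$ tend to fixed values. The proofs are constructive.
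\end{abstract}

\section{\sc Introduction}

The density $\rho$ and the mean number of contacts $Z$ have been the basic descriptors of a sphere pack since the work of Bernal and Mason \cite{BM}. Using X-ray tomography, Aste, Saadatfar and Senden \cite{ASS} found that $Z$ exceeds $4$ and grows with $\rho$ for densities between $0.58$ and $0.64$. They also found that spheres with denser Vorono\"{\i} cells have more contacts. They tentatively extrapolated to $Z=4$ at $\rho=0.55$, the random loose packing density \cite{OL,Jerkins}, and suggested that rigidity might be lost there. A later mean-field theory \cite{SWM} confines stable random packs to $\rho\ge Z/(Z+2\sqrt3)$, hence to densities above about $0.536$.

How much of this is forced by mechanics? Simulations show that $Z$ depends on the preparation \cite{Silbert}, and Agnolin and Roux \cite{AR} obtained a backbone coordination near $4.5$ at densities near $0.64$. Whether stable packs with a given friction coefficient have a well-defined lowest density has been studied experimentally \cite{Farrell}, and is listed as an open question in the review \cite{Baule}.

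The closest explicit constructions concern frictionless spheres. The tunneled crystals of Torquato and Stillinger \cite{TS} are strictly jammed at $\rho=0.4936\ldots$ and $Z=7$. The packs of B\"or\"oczky \cite{Bor} have vanishing density but are only locally jammed. Those of Dennis and Corwin \cite{DC} are reported to be strictly jammed at vanishing density, but their spheres are unequal.

In this paper we find the exact range for equal spheres with friction. A periodic pack is called \emph{stable under a stress $\sigma$} if contact forces obeying Coulomb's law can balance $\sigma$ and every nearby load, including arbitrary small forces and torques on the individual spheres of the unit cell (Section~\ref{s.model}). Rattlers and freely spinning spheres are thus excluded. Put $\rho_c=\pi/\sqrt{18}$.

\begin{theorem}\label{t.global}
Let $\mu>0$. The closure of the set of pairs $(\rho,Z)$ of periodic packs that are stable under some stress is exactly
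\[ [0,\rho_c]\times[4,12]. \]
A single compressive stress, with principal values $1$ and $1\pm1/\sqrt2$, suffices for the whole rectangle.
\end{theorem}

\begin{theorem}\label{t.hydro}
Let $\mu>0$. Packs stable under hydrostatic pressure approach every pair $(\rho,Z)$ with $4\le Z\le12$ and
\[ 0\le\rho\le\frac{8\pi}{6(12-Z)+\sqrt{18}\,(Z-4)}. \]
This region contains $[0,\pi/6]\times[4,12]$.
\end{theorem}

\begin{theorem}\label{t.local}
Let $\mu>0$, $4<Z<9$, $0<\rho\le2\rho_c/3$ and $-1\le r\le1$. There are packs stable under hydrostatic pressure whose densities tend to $\rho$, whose coordination numbers tend to $Z$, and in which the correlation coefficient between local density and number of contacts tends to $r$.
\end{theorem}

The four bounds in Theorem~\ref{t.global} are classical. The new statement is that there is no other restriction.

\section{\sc Model and tools}\label{s.model}

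\subsection{Forces, motions and stability}

We use the standard linear statics of frictional contacts, as in \cite{AR}; see \cite{CSS} for the frictionless periodic theory. Spheres have diameter $1$ and are identified with their centers. A pack has a period lattice $\Lambda$, with $N$ spheres and $E$ contacts in a cell of volume $V$. Thus $\rho=\pi N/(6V)$ and $Z=2E/N$. Sets of contacts and contact forces are $\Lambda$-periodic, and sums run over one cell.

A contact $c=(p,q)$ has normal $n_c=q-p$ and carries a force $f_c$, exerted by $p$ on $q$. The force is \emph{admissible} if
\[ |f_c-(f_c\cdot n_c)n_c|\le\mu\,f_c\cdot n_c, \]
and \emph{strictly admissible} if the inequality is strict.

A \emph{motion} gives each sphere a velocity $u(p)$ and a spin $\omega(p)$. The spin is periodic, and $u(p+\lambda)=u(p)+A\lambda$ for all $\lambda\in\Lambda$ and some matrix $A$. The relative velocity at a contact point is
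\begin{equation}\label{e.slip}
\delta_c=u(q)-u(p)-\tfrac12\big(\omega(p)+\omega(q)\big)\times n_c .
\end{equation}
Motions form a space of dimension $6N+9$, which contains the $6$-dimensional space of rigid motions of the whole pack.

A \emph{load} is a linear functional $\ell$ on motions that vanishes on the rigid ones. It encodes a macroscopic stress together with external forces and torques. Contact forces \emph{balance} it if
\begin{equation}\label{e.work}
\sum_c f_c\cdot\delta_c=\ell\qquad\text{for every motion.}
\end{equation}
A symmetric stress $\sigma$ is identified with the load $V\operatorname{tr}(\sigma A)$. For this load, Eq.~\eqref{e.work} says that forces and torques balance on each sphere and that $\sum_c f_c\otimes n_c=V\sigma$. The pack is \emph{stable under $\sigma$} if every load in some neighborhood of $\sigma$ is balanced by admissible forces.

Fix $\sigma$, and let $F$ be a set of contacts.
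\begin{itemize}
\item $F$ is \emph{loaded} if $\sigma$ is balanced by forces that are strictly admissible on $F$ and zero elsewhere.
\item An \emph{$F$-motion} is a motion with $\delta_c=0$ for all $c\in F$.
\item A set of spheres is a \emph{rigid cluster} for $F$ if every $F$-motion agrees on it, in velocity and spin, with a rigid motion.
\end{itemize}
Rigid clusters that share a sphere have a rigid union. A rigid cluster stays rigid when $F$ is enlarged.

\begin{lemma}\label{l.stable}
A stable pack has $Z\ge4+2/N$. If $F$ is loaded and the whole pack is a rigid cluster for $F$, then the pack is stable under $\sigma$. It remains so after any sufficiently small change of the centers and of $\Lambda$ that gives a pack and preserves the contacts of $F$.
\end{lemma}

\begin{proof}
In a stable pack the linear map from forces to loads is onto, so $3E\ge6N+3$.

For the other claims, factor out rigid motions by taking $A$ symmetric and $u=0$ at one sphere. The $\delta_c$ with $c\in F$ are then given by an injective matrix $R$ that depends continuously on the configuration, and Eq.~\eqref{e.work} reads $R^Tf=\ell$. Let $f_0$ be the given strictly admissible solution. For nearby $R$ and $\ell$,
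\[ f=f_0+R(R^TR)^{-1}(\ell-R^Tf_0) \]
is a solution close to $f_0$, hence admissible.
\end{proof}

\subsection{Growing a rigid cluster}

We shall start from a few force chains and alternate between two operations. Rigidity allows new contacts to be loaded, and new contacts give more rigidity.

\begin{lemma}\label{l.load}
Let $F$ be loaded, and let $F'$ be a set of contacts with weights $\lambda_c>0$. If $\sum_{c\in F'}\lambda_c\,n_c\cdot\delta_c=0$ for every $F$-motion, then $F\cup F'$ is loaded.
\end{lemma}

\begin{proof}
By linear algebra there are vectors $g_c$, $c\in F$, such that
\[ \sum_{F}g_c\cdot\delta_c+\sum_{F'}\lambda_cn_c\cdot\delta_c=0 \]
for all motions. Add $\varepsilon g_c$ to the forces on $F$ and $\varepsilon\lambda_cn_c$ to those on $F'$. The load is unchanged. For small $\varepsilon>0$ the forces on $F$ stay strictly admissible. The forces on $F'\setminus F$ are normal and compressive, so they are strictly admissible because $\mu>0$.
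\end{proof}

Along a straight chain of touching spheres from $p$ to $q$, with direction $n$, we have
\begin{equation}\label{e.chain}
\sum n\cdot\delta_c=n\cdot\big(u(q)-u(p)\big).
\end{equation}
Hence \emph{a straight chain whose ends lie in one rigid cluster can be loaded}.

\begin{lemma}\label{l.fill}
Let $S$ be a rigid cluster for a loaded set, and let $T$ be a finite set of other spheres. Suppose that $n_1,n_2,n_3$ are pairwise nonparallel unit vectors, possibly coplanar, and that $p\pm n_a\in S\cup T$ for all $p\in T$ and all $a$. Then the loaded set can be enlarged so that $S\cup T$ is rigid.
\end{lemma}

\begin{proof}
Each contact $(p,p\pm n_a)$ with $p\in T$ lies on a straight chain that runs through $T$ and ends in $S$. Load these chains. Given a motion with $\delta_c=0$ on the enlarged set, subtract a rigid motion so that $S$ is at rest.

A sphere with loaded contacts to three resting spheres is at rest, since three points of its surface cannot be collinear. Order $T$ by a linear function that vanishes on none of the $n_a$. Each $p\in T$ has three neighbors that lie in $S$ or precede it, and induction applies.
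\end{proof}

The face-centered cubic (fcc) lattice is generated by
\[ e_1=(1,0,0),\qquad e_2=(0,1,0),\qquad e_3=(\tfrac12,\tfrac12,\tfrac1{\sqrt2}). \]
A \emph{brick} is a translate of the eight spheres $ie_1+je_2+me_3$ with $i,j,m\in\{0,1\}$. Its \emph{edges} are its twelve contacts in the directions $e_1,e_2,e_3$.

\begin{lemma}\label{l.brick}
If the edges of a brick are loaded, then further contacts within the brick can be loaded so that it becomes rigid.
\end{lemma}

\begin{proof}
Consider a rhombus $p$, $q=p+a$, $q'=p+b$, $p+a+b$ whose sides are loaded contacts. Applying Eq.~\eqref{e.slip} along the path $q,p,q'$ gives
\[ (b-a)\cdot\big(u(q')-u(q)\big)=\tfrac12\big(\omega(q')-\omega(q)\big)\cdot(a\times b). \]
The path through $p+a+b$ gives the same right side with the opposite sign. Both sides therefore vanish. By Lemma~\ref{l.load}, the diagonal $qq'$ can be loaded if it is a contact.

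Label the spheres of the brick by $ijm$. Load in this way the four face diagonals with directions $e_3-e_1$ and $e_3-e_2$. Then use the rhombus $100,110,001,011$ to load the contact between $110$ and $001$. This produces two regular tetrahedra of loaded contacts, $\{001,110,100,101\}$ and $\{001,110,010,011\}$.

Such a tetrahedron is rigid. Indeed, its six edge lengths are preserved, so we may assume that its centers are at rest. Then $\omega(p)+\omega(q)$ is parallel to $q-p$ on each edge. The sum of the four spins lies in each of the three planes spanned by a pair of opposite edges, so it is zero. Hence $\omega(p)+\omega(q)$ is parallel to two opposite edges, and vanishes. Going around a triangle shows that each spin is zero.

The two tetrahedra share a sphere, and each of $000$ and $111$ has three neighbors in their union.
\end{proof}

\section{\sc Construction of the packs}

Our packs consist of two kinds of slab in alternation. A \emph{crystal slab} supplies spheres with many contacts, and empty space. A \emph{sparse slab} supplies spheres with four contacts. We first prove stability in a reference configuration, using only a designated network of contacts. We then open all the other contacts by a small displacement.

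\subsection{The reference configuration}

Let $n\ge9$ be an odd multiple of $3$, let $M$ be a positive multiple of $n$, and let $K\ge7$ be odd. Write $[i,j,m]=ie_1+je_2+me_3$ and
\[ I=\{-2,-1,0,1\}+n\mathbb Z,\qquad \Gamma=\{(i,j): i\in I\text{ or }j\in I\}. \]

\paragraph{The crystal slab.}
Call $[i,j,m]$ a \emph{wall site} if one of the four indices $i$, $j$, $i+m$, $j+m$ lies in $I$. The contact directions of the fcc lattice are $e_1$, $e_2$ and the four \emph{upward directions}
\[ e_3,\quad e_3-e_1,\quad e_3-e_2,\quad e_3-e_1-e_2. \]
Each index is constant along three of these six directions, so its level planes are triangular layers. It changes by $\pm1$ along the other three.

Group the remaining sites into \emph{chambers} according to the integer parts of the four indices divided by $n$. A neighbor of a site of a chamber is either in the same chamber or a wall site. A chamber meets fewer than $2n$ horizontal layers.

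The crystal slab lies in $0\le m\le M$ and contains all wall sites in that range. Each chamber is declared to be \emph{full}, \emph{empty} or \emph{striped}. In a striped chamber we omit the sites with $j\equiv0\pmod3$. The choice is periodic under $ne_1$ and $ne_2$, and chambers that reach $m\le1$ or $m\ge M-1$ are full. The layers $m=0,1,M-1,M$ are therefore complete.

\paragraph{The sparse slab.}
There are two versions:
\[ k=(0,0,1)\quad(\emph{upright}),\qquad k=e_3\quad(\emph{oblique}). \]
Layer $l$ consists of all the spheres $[i,j,M]+lk$. Layers $1,\dots,K$ form the sparse slab. Layer $0$ is the top of the crystal slab, and layer $K+1$ is the bottom of the next one. Thus $\Lambda$ is generated by $ne_1$, $ne_2$ and $Me_3+(K+1)k$.

\paragraph{The network.}
It contains all contacts in direction $k$ between the layers $0,\dots,K+1$, which we call \emph{rungs}. Within a sparse layer it contains the following contacts, where congruences are modulo $n$.
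\begin{itemize}
\item[\bf Y.] For odd $l$: all $e_2$-contacts, and the $e_1$-contacts between $i\equiv0$ and $i\equiv1$.
\item[\bf XY.] For $l=2$ and $l=K-1$: all $e_1$- and $e_2$-contacts.
\item[\bf X.] For the other even $l$: all $e_1$-contacts, and the $e_2$-contacts between $j\equiv0$ and $j\equiv1$.
\end{itemize}
The exceptional contacts in the X and Y layers are called \emph{locks}. Without them the alternation of X and Y layers is the four-connected CdSO$_4$ net of crystal chemistry \cite{DOY}.

The network also contains all contacts of the crystal slab, with one exception. In the oblique version we exclude the contacts with directions $e_3-e_1$ and $e_3-e_1-e_2$ between $i\equiv-1$ and $i\equiv0$. We call these the \emph{cut contacts}.

\subsection{Stability}

\begin{proposition}\label{p.stable}
Let $\sigma$ be hydrostatic pressure in the upright version and $\sigma=\sum_{a=1}^3e_a\otimes e_a$ in the oblique version. For every $\mu>0$ the network contains a loaded set for which the whole pack is rigid.
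\end{proposition}

The principal values of $\sum e_a\otimes e_a$ are the eigenvalues of the Gram matrix of $e_1,e_2,e_3$, namely $1$ and $1\pm1/\sqrt2$.

\begin{proof}
\emph{Step 1: the main force chains.}
A constant compression along an infinite straight chain with direction $e$ is in equilibrium, and contributes a positive multiple of $e\otimes e$ to the stress. We compress all infinite straight chains of the network with directions $e_1$ and $e_2$.

In the oblique version we also compress the $e_3$-chains with $(i,j)\in\Gamma$, which run through both slabs. Suitable magnitudes give $\sigma$.

In the upright version, put force $1$ on the rungs with $(i,j)\in\Gamma$. From each $[i,j,0]$ with $(i,j)\in\Gamma$, follow the four upward directions to the top of the crystal slab, and put force $1/(2\sqrt2)$ on these chains. They consist of wall sites: if $i\in I$, then $i$ or $i+m$ is constant along each of them, and similarly if $j\in I$. Since $n$ divides $M$, they end at the top spheres with $(i,j)\in\Gamma$, four at each. The upward directions sum to $2\sqrt2\,k$, so all forces balance. They contribute to $V\sigma$ a positive multiple of
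\[ \operatorname{diag}(0,0,K+1)+\tfrac{M}{2\sqrt2}\operatorname{diag}(1,1,2). \]
Positive compressions on the horizontal chains can then make the total isotropic, and rescaling gives any pressure.

In both versions the following contacts of the crystal slab are now loaded: the $e_1$-contacts with $j\in I$, the $e_2$-contacts with $i\in I$, the $e_3$-contacts with $(i,j)\in\Gamma$, and all horizontal contacts in the layers $m=0,1,M-1,M$.

\emph{Step 2: the walls.}
Consider the block $0\le i,j\le n-1$, $0\le m\le M$. The bricks along its twelve edges have all their own edges loaded. By Lemma~\ref{l.brick} they form a rigid frame.

Apply Lemma~\ref{l.fill} in each plane $j=0,1,n-2,n-1$, with the directions $e_1,e_3,e_3-e_1$ and with $T$ given by $2\le i\le n-3$, $2\le m\le M-2$. Do the same with $i$ and $j$ exchanged. All spheres of the block with $(i,j)\in\Gamma$ now form a rigid cluster.

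The horizontal translates of this cluster have the same spin, and adjacent translates are joined by loaded contacts. Two rigid motions with the same spin that agree at a point are equal. So all these translates form one rigid cluster.

Next take a plane on which $i+m$ or $j+m$ has a fixed value in $I$. Let $T$ consist of its spheres in the block that are not yet in the cluster. They satisfy $2\le i,j\le n-3$. They also satisfy $0<m<M$, because $n$ divides $M$. Lemma~\ref{l.fill} applies with the three contact directions of the plane. After treating all these planes, the wall spheres of a crystal slab form one rigid cluster.

\emph{Step 3: the remaining rungs.}
Subtract a rigid motion so that the walls of one crystal slab are at rest. The walls of the next have zero spin by periodicity, so they translate with some velocity $v$. The loaded rungs give $k\cdot v=0$.

Write $k=\sum\lambda_an_a$ with $\lambda_a>0$ and upward directions $n_a$. We use all four directions in the upright version and only $e_3$ in the oblique version. Take a column of rungs with $(i,j)\notin\Gamma$, from $p$ in layer $0$ to $q$ in layer $K+1$. From $p$ follow each $-n_a$, and from $q$ each $n_a$, to the first wall sphere. These chains run through full chambers and have fewer than $n$ contacts. Give them the weights $\lambda_a$, and give the rungs weight $1$. By Eq.~\eqref{e.chain}, the sum in Lemma~\ref{l.load} is
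\[ k\cdot u(p)+k\cdot\big(u(q)-u(p)\big)+k\cdot\big(v-u(q)\big)=0 . \]
So all rungs and all these chains can be loaded.

\emph{Step 4: the chambers.}
In a striped chamber, apply Lemma~\ref{l.fill} to each occupied plane of constant $j$.

In a full chamber, load all chains in the directions $e_1,e_2,e_3$ that end on walls at both ends. The only other maximal chains in these directions are $e_3$-chains from a wall to the top or bottom layer, and those were loaded in Step~3. Each sphere is thus joined to resting walls by loaded chains in three independent directions, so $u=0$. If its neighbors in the directions $-e_1$ and $-e_2$ are at rest, then $\omega\times e_1=\omega\times e_2=0$, so $\omega=0$. Induction on $i+j$ shows that the chamber is at rest.

The crystal slab is now a rigid cluster. No cut contact has been used.

\emph{Step 5: the sparse slab.}
Put $(b_1,b_2,b_3)=(e_1,e_2,k)$, $u_a=u\cdot b_a$ and $w_{aa'}=\omega\cdot(b_a\times b_{a'})$. On a loaded contact from $p$ to $q=p+b_a$, Eq.~\eqref{e.slip} gives
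\begin{equation}\label{e.comp}
u_{a'}(q)-u_{a'}(p)=\tfrac12\big(w_{aa'}(p)+w_{aa'}(q)\big),\qquad a'=1,2,3.
\end{equation}
Layer $0$ is at rest, so the rungs give $u_3=0$ in the layers $0,\dots,K+1$. Along an infinite $e_1$-chain, $u_1$ is then constant and $w_{13}$ alternates in sign. Since $n$ is odd, $w_{13}=0$ there. This is the familiar frustration of rolling around an odd loop \cite{MHR}.

Every even layer consists of such chains. For odd $l$ and fixed $(i,j)$, the two rungs at a sphere therefore give
\begin{equation}\label{e.roll}
u_1(l)-u_1(l-1)=\tfrac12w_{31}(l)=u_1(l+1)-u_1(l).
\end{equation}
Hence $u_1(l)$ and $w_{31}(l)$ do not depend on $i$. The first fact allows us to load the locks of the Y layers, by Lemma~\ref{l.load}. Equation~\eqref{e.comp} on a lock then gives $2w_{13}(l)=0$. By Eq.~\eqref{e.roll}, $u_1=w_{13}=0$ in all layers.

Now exchange the indices $1$ and $2$. Every layer other than an X layer consists of infinite $e_2$-chains, and each X layer lies between two such layers. The same argument loads the remaining locks and gives $w_{23}=0$ everywhere. The rungs then give $u_2=0$.

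Finally, every sphere of these layers lies on an infinite horizontal chain, along which $w_{12}$ alternates. So $w_{12}=0$. All layers up to $K+1$ are at rest, and hence so is the next crystal slab. Thus $A=0$ and the whole pack is at rest.
\end{proof}

\subsection{Opening the other contacts}

\begin{proposition}\label{p.open}
There are periodic packs arbitrarily close to the reference configuration whose contacts are exactly those of the network.
\end{proposition}

\begin{proof}
Only pairs that touch in the reference configuration need attention. Let $s_i=(-1)^i$ for $1\le i\le n$, extended with period $n$. Then $s_{i+1}=-s_i$ except across a lock, where $s_0=s_1$.

\emph{Upright version.}
For small $\eta>0$, displace the spheres of the X layers by $s_j\eta e_1$ and those of the Y layers by $s_i\eta e_2$. Set the vertical spacing to $\sqrt{1-2\eta^2}$ between an X and a Y layer, and to $\sqrt{1-\eta^2}$ between the other consecutive layers $0,\dots,K+1$. All network contacts keep length $1$. The other horizontal contacts acquire length $\sqrt{1+4\eta^2}$.

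\emph{Oblique version.}
We choose three parameters in turn: $t<1/2$ close to $1/2$, then a small $\eta>0$, and then a small $\tau>0$. Put $h_0=\sqrt{1-2t^2}$ and $\kappa_0=(t,t,h_0)$.

(a) \emph{Crystal slab.}
Keep the part $0\le i\le n-1$ unchanged, and replace the period $ne_1$ by $(n-1)e_1+e_*$, where $e_*=(\cos\tau,0,-\sin\tau)$. The $e_1$-contacts between $i\equiv-1$ and $i\equiv0$ become $e_*$. The cut contacts acquire squared length $2-\cos\tau+\sqrt2\sin\tau>1$.

(b) \emph{A polygon with the same period.}
Let $C_i$ be points with $C_{i+1}-C_i=e_1$ for $i\equiv0$, and with all other steps equal to
\[ d=\frac{(n-2)e_1+e_*}{n-1}. \]
Since $|d|<1$, there is $\gamma>0$ with $|d|^2+4\gamma^2=1$, and $\gamma\to0$ as $\tau\to0$. Put $\nu=(d/|d|)\times e_2$. In the orthonormal frame $(d/|d|,e_2,\nu)$ define
\[ \kappa=(t,t,h),\qquad a=(\alpha,0,-\beta),\qquad b=(0,\alpha,-\beta), \]
where $\beta=\sqrt{\gamma h}$, $\alpha=\beta(h-\gamma)/t$ and
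\[ 2t^2+h^2+2\alpha^2+2\beta^2+\gamma^2=1 . \]
The last equation is polynomial in $h$ and $\gamma$, and has the simple root $h_0$ at $\gamma=0$. So it has a solution $h$ that tends to $h_0$. By construction,
\[ \kappa\cdot a=\kappa\cdot b=\gamma\,a\cdot\nu=\gamma\,b\cdot\nu=-\gamma\beta,
\qquad a\cdot b=\gamma\,\kappa\cdot\nu . \]
It follows that, for $s=\pm1$, the vectors $\kappa+sb$ and $a-s\gamma\nu$ are orthogonal and their squared lengths sum to $1$. Therefore
\begin{equation}\label{e.four}
|\kappa+sb\pm(a-s\gamma\nu)|=1 .
\end{equation}

(c) \emph{Layers $2$ to $K-1$.}
Give the Y layers $l=3,5,\dots,K-2$ alternating signs $\varepsilon_l$. Place sphere $(i,j)$ of layer $l$ at $O_l+C_i+je_2$ plus the vector
\[ \varepsilon_ls_i\,b\quad(\mathrm{Y}),\qquad
s_j(a-\varepsilon_{l+1}s_i\gamma\nu)\quad(\mathrm{X}),\qquad
s_i\gamma\nu\quad(\mathrm{XY}). \]
Between an X and a Y layer take $O_{l+1}-O_l=\kappa$. Both rungs at a sphere of an X layer $l$ then have the form \eqref{e.four}, with $s=\varepsilon_{l+1}s_i$.

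Between an XY layer and the adjacent Y layer $l=3$ or $l=K-2$, the rungs are $\kappa'\pm y$. Here $y=\varepsilon_lb-\gamma\nu$, and $\kappa'$ is the difference of the two offsets. Choose $\kappa'$ along the projection of $\kappa_0$ onto $y^\perp$, with length $\sqrt{1-|y|^2}$. These rungs have length $1$. As $\tau\to0$ we have $\gamma/\beta\to0$, so $y$ becomes parallel to $(0,h_0,-t)$, which is orthogonal to $\kappa_0$. Hence $\kappa'\to\kappa_0$.

Within a layer the locks are $e_1$ or $e_2$, and the other steps are as follows.
\begin{center}
\begin{tabular}{ccc}
\hline
layer & step in $i$ & step in $j$\\
\hline
X & $d\pm2\gamma\nu$ & $e_2\pm2(a\pm\gamma\nu)$\\
Y & $d\pm2b$ & $e_2$\\
XY & $d\pm2\gamma\nu$ & $e_2$\\
\hline
\end{tabular}
\end{center}
We have $|d\pm2\gamma\nu|=1$. The $j$-steps of an X layer are longer than $1$, because $a\pm\gamma\nu$ is nonzero and orthogonal to $e_2$. The $i$-steps of a Y layer are longer than $1$, because $b\perp d$ and $|b|^2\ge\gamma h>\gamma^2$.

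(d) \emph{Layers $1$ and $K$.}
Layers $0$ and $2$ consist of straight rows $H_i+je_2$ and $P_i+je_2$. Choose $O_2$ so that $P_i-H_i\to2\sqrt{1-\eta^2}\,\kappa_0$ as $\tau\to0$. Let $g_i$ be the unit vector along $(P_i-H_i)\times e_1$, and place layer $1$ at $Q_i+je_2$, where
\[ Q_i=\tfrac12(H_i+P_i)+s_i\sqrt{1-\tfrac14|P_i-H_i|^2}\;g_i . \]
Both rungs have length $1$. Across a lock both $H$ and $P$ advance by $e_1$, and hence so does $Q$. Elsewhere $|Q_{i+1}-Q_i|^2\to1+4\eta^2>1$ as $\tau\to0$. Place the next crystal slab and layer $K$ in the same way. This fixes the third period.

(e) \emph{The other contacts between layers.}
As $\tau\to0$ and then $\eta\to0$, these pairs approach the separations $\kappa_0-e_1$, $\kappa_0-e_2$ and $\kappa_0-e_1-e_2$. Their squared lengths are $2-2t$, $2-2t$ and $3-4t$, all greater than $1$. So they are open for small $\eta$ and $\tau$.

Finally, $\kappa_0\to e_3$ as $t\to1/2$. The pack can therefore be taken as close to the reference configuration as we wish.
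\end{proof}

By Lemma~\ref{l.stable} and Proposition~\ref{p.stable}, these packs are stable once the displacement is small enough. How small depends on $\mu$ and on the reference configuration.

\section{\sc Coordination number and density}

Let $z$ be the number of contacts of a sphere, and let $\phi$ be its local density, the fraction of its Vorono\"{\i} cell that it occupies. Almost every sphere of our packs is in one of the environments of Table~\ref{t.env}.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
environment & $z$ & $\phi_z$\\
\hline
sparse slab, upright & 4 & $\pi/6=0.5235\ldots$\\
sparse slab, oblique & 4 & $\rho_c=0.7404\ldots$\\
striped chamber & 9 & $2\rho_c/3=0.4936\ldots$\\
full chamber & 12 & $\rho_c=0.7404\ldots$\\
\hline
\end{tabular}
\caption{Number of contacts and limiting local density in the bulk of each region.}\label{t.env}
\end{table}

In the sparse slab, $\phi_4$ is the density of the reference lattice. The striped structure keeps two triangular layers out of every three, so each sphere has $6+3$ contacts. Its spheres are equivalent under translations and point reflections, so their local density equals the mean density $2\rho_c/3$.

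\begin{proposition}\label{p.mix}
Fix $\mu>0$ and one of the two versions. Let $x_4,x_9,x_{12}\ge0$ have sum $1$, and let $\rho>0$ satisfy
\begin{equation}\label{e.mix}
\frac1\rho\ge\frac{x_4}{\phi_4}+\frac{x_9}{\phi_9}+\frac{x_{12}}{\phi_{12}} .
\end{equation}
There is a sequence of packs, stable under the stress of Proposition~\ref{p.stable}, whose densities tend to $\rho$ and in which the distribution of $(z,\phi)$ tends to the one with mass $x_z$ at $(z,\phi_z)$.
\end{proposition}

\begin{proof}
Let $x_0/\rho_c$ be the difference of the two sides of Eq.~\eqref{e.mix}. Take $K=x_4n^2+O(n)$. Divide the crystal slab into three ranges of heights, with $x_{12}n^2$, $\frac32x_9n^2$ and $x_0n^2$ layers, each up to $O(n)$. Declare a chamber full, striped or empty according to the range that contains its lowest site, except where it is required to be full.

Each layer has $n^2$ sites per cell. Only $O(n^3)$ sites per cell lie within a fixed distance of a wall, a lock or an XY layer, or within $2n$ layers of the boundary of a range or slab. Among the other spheres, $x_zn^4+O(n^3)$ are in the environment with $z$ contacts. In particular $N=n^4+O(n^3)$.

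A crystal layer has volume $n^2\pi/(6\rho_c)$ per cell, and a sparse layer has volume $n^2\pi/(6\phi_4)$. Therefore
\[ \frac{6V}{\pi N}\longrightarrow\frac{x_4}{\phi_4}+\frac{x_{12}+\frac32x_9+x_0}{\rho_c}=\frac1\rho
\qquad(n\to\infty). \]
For each $n$ apply Proposition~\ref{p.open}. Take the displacement small enough to keep stability and to change the global density and every local density by less than $1/n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.global} and~\ref{t.hydro}]
Every pack has $\rho\le\rho_c$ by Hales's theorem \cite{Hales}, and $Z\le12$ because a sphere touches at most twelve others \cite{SW}. A stable pack has $Z>4$ by Lemma~\ref{l.stable}.

Conversely, given $Z\in[4,12]$, apply Proposition~\ref{p.mix} with
\[ x_4=\frac{12-Z}8,\qquad x_9=0,\qquad x_{12}=\frac{Z-4}8 . \]
The coordination numbers tend to $Z$. In the oblique version Eq.~\eqref{e.mix} reads $\rho\le\rho_c$. In the upright version it is the bound of Theorem~\ref{t.hydro}. The pairs with $\rho=0$ are limits of the others.
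\end{proof}

\section{\sc Local density and local number of contacts}

Proposition~\ref{p.mix} shows that one limiting distribution of local quantities is compatible with every smaller global density. The reason is that the empty chambers belong to the Vorono\"{\i} cells of a vanishing fraction of the spheres. The proposition also lets us vary the local correlation while the global quantities are held fixed.

\begin{proof}[Proof of Theorem~\ref{t.local}]
Use the upright version. All three $\phi_z$ are at least $2\rho_c/3$, so Eq.~\eqref{e.mix} holds for any weights. For $4<Z<9$, the weights with $4x_4+9x_9+12x_{12}=Z$ form a segment on which $0<x_4<1$. Both $z$ and $\phi$ have positive variance there, so their correlation coefficient varies continuously.

At one end $x_9=0$, and the coefficient is $1$ because $\phi_4<\phi_{12}$. At the other end $x_{12}=0$, and it is $-1$ because $\phi_4>\phi_9$. Hence it takes the value $r$. Since $z$ and $\phi$ are bounded, their correlation coefficient in the packs of Proposition~\ref{p.mix} converges to this value.
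\end{proof}

The oblique version with $x_{12}=0$ gives correlation tending to $-1$ whenever $4<Z<9$ and $0<\rho\le10\rho_c/(Z+6)$. This range includes the deconvolution estimates $(0.586,\,5.81)$ and $(0.596,\,5.91)$ for samples A and B of \cite{ASS}, in which the measured correlation is positive.

\section{\sc Conclusion}

For equal spheres with any positive friction, stable packs come arbitrarily close to every pair $(\rho,Z)$ allowed by the Kepler bound, the kissing number and constraint counting. In particular, $Z$ can approach $4$ at close packing, and can approach either $4$ or $12$ at vanishing density. The global and local trends measured in \cite{ASS} thus reflect how the samples are prepared, and do not follow from stability. Likewise, a positive random loose packing density cannot be defined by stability alone. It needs a further hypothesis, such as disorder or homogeneity.

Our packs are ordered and inhomogeneous. Their stability refers to loads with the period of the pack, and we claim no margin of stability that is uniform along the sequences. We have not determined whether packs under hydrostatic pressure fill the part of the rectangle that lies beyond the bound of Theorem~\ref{t.hydro}. The argument needs $\mu>0$, so it does not decide the frictionless threshold problem of \cite{TS}.

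\end{document}
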